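\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\vol}{\operatorname{vol}}

\title[Lens rigidity with reflecting obstacles]{Lens rigidity for surfaces with several reflecting obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a nonpositively curved disc with strictly convex boundary that contains finitely many strictly convex reflecting obstacles. We show that the scattering relation and the travel times of broken rays, measured on the outer boundary, determine both the metric and the obstacles up to isometry. The number and the positions of the obstacles are arbitrary, and the data do not record where a ray has been reflected. The result extends to surfaces of unknown topology. The main step is to recover the reflection pattern of the rays, which we do with a Koebe principle for Jacobi fields along broken rays.
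\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic setup}
This article concerns travel time tomography in a medium containing mirrors. The model case is $M=\widehat M\setminus\bigcup_jO_j$, where $\widehat M$ is a Riemannian disc and the $O_j$ are finitely many smooth strictly convex obstacles with disjoint closures in its interior. Rays are sent in from $\partial\widehat M$. They follow geodesics, bounce off the obstacles, and are recorded when they come out. Neither the metric nor the obstacles are known.

Ilmavirta and Salo \cite[Section~6.1]{IS} asked whether the scattering relation of these broken rays, their travel times, or the two together determine the metric. Their main theorem solves the linearization of this problem within a conformal class, for a nonpositively curved surface with one known obstacle. They singled out several obstacles as the case to aim for.

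A second obstacle changes the nature of the problem. Some rays are then trapped, and a ray can be tangent to the obstacles many times. The data are singular along all such rays. Moreover, the data are unlabelled: they do not say which obstacles a ray has met, in what order, or how often. We solve the nonlinear problem in nonpositive curvature, for any number of unknown obstacles.

\subsection{Main result}
Let $(M,g)$ be a compact connected oriented smooth Riemannian surface, and let $\partial M=E\sqcup R$, where $E$ and $R$ are nonempty unions of components. We call $M$ \emph{admissible} if
\begin{enumerate}
\item $E$ is strictly convex,
\item $R$ is strictly concave, that is, the obstacles have curvature $\kappa>0$,
\item the Gaussian curvature $K$ is nonpositive, and
\item\label{cond:horizon} the unbroken geodesics in $M$ have bounded length.
\end{enumerate}
Condition~\eqref{cond:horizon} does not bound the lengths of broken rays. The model case is admissible whenever $\widehat M$ has $K\le0$ and strictly convex boundary, since all geodesics of $\widehat M$ are then minimizing.

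A \emph{broken ray} is a unit speed curve that follows geodesics, reflects specularly at $R$ and stops at $E$. Where it is tangent to $R$ it continues straight on. For an inward unit vector $\zeta$ at $E$, let $\tau(\zeta)\in(0,\infty]$ be the length of its broken ray, and let $\sigma(\zeta)$ be the exit vector if $\tau(\zeta)<\infty$. The pair $(\sigma,\tau)$ is the \emph{lens data}.

We say that two admissible surfaces have the \emph{same outer boundary} $E$ if their boundary parts $E_1$ and $E_2$ have been identified by an orientation preserving isometry. Unit vectors at $E$ are then identified through the angle they make with $E$.

\begin{theorem}\label{thm:main}
Let $M_1$ and $M_2$ be admissible surfaces with the same outer boundary $E$. If their lens data agree almost everywhere, then there is an isometry $M_1\to M_2$ that is the identity on $E$.
\end{theorem}

Directions need not be measured. Let $\mathcal T(M)$ be the set of triples $(x,y,t)$ such that some broken ray of length $t$ joins $x\in E$ to $y\in E$.

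\begin{corollary}\label{cor:times}
The conclusion of Theorem~\ref{thm:main} also holds if one only assumes that $\mathcal T(M_1)=\mathcal T(M_2)$.
\end{corollary}

\begin{remark}
The two surfaces are not assumed to be homeomorphic, close, analytic or generic. There is no condition on eclipses between obstacles, and a trapped ray may have infinitely many tangencies.
\end{remark}

\begin{remark}
If no broken ray is trapped, then $\sigma$ alone suffices; see Section~\ref{sec:appl}. We do not settle whether this remains true with trapping. Our proof is also limited to dimension two.
\end{remark}

The linear problem with reflections goes back to Mukhometov \cite{Mu} and Eskin \cite{Es}; see \cite{IS,IP} and the survey \cite{JR}. Noakes and Stoyanov \cite{NS} recovered strictly convex obstacles in the Euclidean plane from their travel times, and Gurfinkel, Noakes and Stoyanov \cite{GNS1,GNS2} treated curved backgrounds. In these nonlinear results the metric is known.

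Without obstacles, rigidity of discs is due to Otal \cite{O2} in negative curvature, to Croke \cite{Cr} in nonpositive curvature, and to Pestov and Uhlmann \cite{PU} for simple metrics. Alexakis and Lassas \cite{AL} treat nontrapping surfaces with convex boundary, and in the presence of trapping they recover the surface up to the outermost trapped geodesics. Nonconvex boundaries are allowed in \cite{GMT}, where one measures on the whole boundary. For surfaces with hyperbolic trapping and no conjugate points, the conformal class is determined by \cite{G}. The metric is determined if the geodesics are marked by their homotopy classes \cite{GM,EL}, or if the two metrics are close \cite{CGL}. Marked data are also used by Finamore and Leguil \cite{FL} for periodic orbits of Sinai billiards. We know of no earlier result that recovers an unknown metric together with several unknown obstacles.

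Several of our tools are borrowed. Matching the zeros of Jacobi fields, and the final integral inequality, come from Croke \cite{Cr}. The comparison of angles is that of Otal \cite{O1}. Doubling along the mirrors is classical; see \cite{I,FL}. Lemma~\ref{lma:growth} is a form of the growth lemma for dispersing billiards \cite[Chapter~5]{CM}, and Section~\ref{sec:null} is a Hopf argument in the tradition of \cite{Si,KSS}. Cross-ratio estimates are standard in one-dimensional dynamics \cite{MS}. We prove the versions that we need. The main new step is Lemma~\ref{lma:marking}, which recovers the marking from unlabelled data in spite of tangencies.

Section~\ref{sec:prelim} sets up notation. In Section~\ref{sec:outline} we deduce Theorem~\ref{thm:main} from four lemmas, and these are proved in Sections~\ref{sec:escape}--\ref{sec:angle}. Section~\ref{sec:appl} contains the proof of Corollary~\ref{cor:times} and other consequences.

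\section{Preliminaries}\label{sec:prelim}

Constants $C$ depend only on the surfaces unless stated otherwise, and $A\asymp B$ means $C^{-1}B\le A\le CB$. Let $h$ be the distance to $R$. Fix $h_0>0$ so that $\{h\le3h_0\}$ is a collar of $R$, disjoint from $E$, in which every critical point of $h$ along a geodesic is a nondegenerate minimum. A geodesic joining two points of $R$ must leave this collar. Points with $h>2h_0$ are called \emph{remote}.

Let $N$ be the surface obtained by gluing two copies of $M$, the \emph{halves}, along $R$. The second half is given the opposite orientation. The boundary $\partial N$ consists of two copies of $E$. A broken ray lifts to a $C^1$ curve in $N$ that changes halves at each transversal reflection and stays in its half at each tangency. We call these lifts \emph{rays}, and their transversal meetings with $R$ \emph{crossings}. A ray is \emph{regular} if it has both ends on $\partial N$ and no tangency with $R$. A vector is regular if its ray is. We write $\phi_t$ for the flow along rays and $\pi$ for the projection $SN\to N$. The flow preserves the Liouville measure.

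A variation of a ray without tangencies has a normal component $J(t)$, which we call a Jacobi field. It is continuous and satisfies
\begin{equation}\label{eq:jacobi}
J''+KJ=0\ \text{ off }R,\qquad J'_+-J'_-=2\kappa J/c\ \text{ at a crossing}.
\end{equation}
Here $c=\cos\varphi$, and $\varphi\in(-\pi/2,\pi/2)$ is the angle between the ray and the normal of $R$; see \cite[Section~5.1]{IS}. The crossing point moves along $R$ with speed $\abs J/c$, and $\varphi$ changes with speed $\abs{J'_++J'_-}/2$. Wronskians are constant. The function $\abs J$ is convex, so a nonzero Jacobi field vanishes at most once.

A \emph{fan} is the family of rays issuing from a remote point, parametrized by the initial angle $\theta$. Its Jacobi field has $J(0)=0$ and $J'(0)=1$, and both $J$ and $J'$ are nondecreasing. Flight number $k\ge0$ of a ray begins at its $k$th crossing, or at the initial point if $k=0$, and lasts until the next crossing or the exit. A \emph{$k$-cell} is a maximal open interval of directions whose rays reach a $k$th crossing without any earlier tangency. The $0$-cell is the whole interval of directions. A subscript $k$ denotes a value at the $k$th crossing. Put $\varphi_0=\theta$, $p_0=1$, $u_0=0$, and for $k\geq1$
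\[
p_k=\abs{\partial_\theta\varphi_k}=J'_{k,-}+\kappa_kJ_k/c_k,\qquad u_k=\frac{J_k}{c_kp_k}\le\frac1{\kappa_k}.
\]
Flight $k$ starts with $(J,J')=p_k(c_ku_k,1+\kappa_ku_k)$, and its length is bounded. Therefore, on flight $k$,
\begin{equation}\label{eq:flight}
J'\asymp p_k,\qquad J\le Cp_k,\qquad J\ge h_0p_k\ \text{ once time $h_0$ has elapsed}.
\end{equation}
In particular $J'$ increases by a factor at least $\lambda>1$ at each crossing. Since $J'_{k,+}/2\le p_k\le J'_{k,+}$, we get
\begin{equation}\label{eq:p}
p_{k+1}\asymp p_k/c_{k+1},\qquad p_{k+1}\ge p_k,\qquad p_{k+n}\ge\tfrac12\lambda^np_k.
\end{equation}
On a $k$-cell $W$ the angle $\varphi_k$ is monotone, so $\int_Wp_k\,\der\theta\le2\pi$. The $k$th crossing point moves with speed $u_kp_k\le Cp_k$. By the first variation formula the time of this crossing obeys the same bound.

\section{Outline of proof of Theorem~\ref{thm:main}}\label{sec:outline}

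Let $P\subset SN$ consist of the vectors not tangent to $R$. Let $U_+$ and $U_-$ be the open sets of vectors in $P$ whose forward and backward rays, respectively, reach $\partial N$ without a tangency. Put
\[
U=U_+\cap U_-,\qquad Z=P\setminus(U_+\cup U_-).
\]
No vector at $\partial N$ lies in $Z$. The first lemma says that regular rays see almost everything.

\begin{lemma}\label{lma:escape}
Let $M$ be admissible.
\begin{enumerate}
\item[(a)] In each fan only countably many rays have a tangency. Almost every inward vector at $\partial N$ is regular, and $U$ has full measure in $SN$.
\item[(b)] If $O\subset P$ is open and connected, so is $O\setminus Z$. No fibre $S_xN$ is contained in $Z$.
\end{enumerate}
\end{lemma}

Let $\zeta$ be an inward vector at $\partial N$, and let $T(\zeta)\in(0,\infty]$ be the first time of tangency or exit of its ray. Let $J(\zeta,t)$ be the Jacobi field of the fan. Let $Y(\zeta,t)$ be the Jacobi field obtained by sliding $\zeta$ along $\partial N$ at a constant angle, scaled so that $Y(\zeta,0)=-1$. For $0<t<T(\zeta)$ define
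\[
m(\zeta,t)=Y/J,\qquad m^*(\zeta)=\lim_{t\uparrow T(\zeta)}m(\zeta,t).
\]
Then $\partial_tm=J^{-2}$, and $m\to-\infty$ as $t\to0$. The Jacobi field $Y-m(\zeta,t)J$ vanishes at time $t$.

In the next three lemmas we assume the hypotheses of Theorem~\ref{thm:main}, and we identify $\partial N_1$ with $\partial N_2$.

\begin{lemma}\label{lma:match}
\begin{enumerate}
\item[(a)] The same inward vectors are regular in $N_1$ and $N_2$. Their rays have the same length, the same exit vector and the same value of $J$ at the exit.
\item[(b)] We have $m_1^*=m_2^*$. The times $T_1(\zeta)$ and $T_2(\zeta)$ are finite simultaneously, and then $J_1(\zeta,T_1)\asymp J_2(\zeta,T_2)$.
\item[(c)] There is a homeomorphism $\Phi:P_1\setminus Z_1\to P_2\setminus Z_2$, equal to the identity over $\partial N$, such that $\Phi(-z)=-\Phi(z)$ and, for $0<t<T_1(\zeta)$,
\begin{equation}\label{eq:Phi}
\Phi(\phi_t\zeta)=\phi_{t'}\zeta,\qquad\text{where }m_2(\zeta,t')=m_1(\zeta,t).
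\end{equation}
\end{enumerate}
\end{lemma}

Regular rays in $N_1$ and $N_2$ with the same initial vector are said to \emph{correspond}. The key lemma is the following.

\begin{lemma}\label{lma:marking}
There is a homeomorphism $N_1\to N_2$, equal to the identity on the boundary, that maps each regular ray to a path homotopic with fixed ends to the corresponding ray.
\end{lemma}

With the notation of \eqref{eq:Phi}, define $\rho(\phi_t\zeta)=J_1(\zeta,t)/J_2(\zeta,t')$ along regular rays.

\begin{lemma}\label{lma:angle}
We have $\int_{SN_1}\rho\le\vol(SN_1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Differentiating \eqref{eq:Phi} gives $\der t'/\der t=\rho^{-2}$. So the integral of $\rho^{-2}$ along a regular ray is $\tau_2=\tau_1$. By Santal\'o's formula and Lemma~\ref{lma:escape}, $\int_{SN_1}\rho^{-2}=\vol(SN_1)$. Lemma~\ref{lma:angle} now gives
\[
\int_{SN_1}(2\rho+\rho^{-2}-3)\le0.
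\]
The integrand is positive unless $\rho=1$. Hence $\rho=1$, $t'=t$, $J_1=J_2$ and $Y_1=Y_2$ along regular rays, and by continuity whenever $t<T_1(\zeta)$. The crossing times agree, because they are the corners of $J$.

Off $R$, a tangent vector to $SN$ has three components: along the flow, normal horizontal, and vertical. For a variation of $\phi_t\zeta$, the first is $\der t+\langle\zeta,\der\pi(\zeta)\rangle$, and the other two are the value and the derivative of the Jacobi field. Thus $\Phi$ is smooth off $R$ and preserves the standard frame. This holds on $U_-$, and on $U_+$ by time reversal.

Let $x\in N_1\setminus(R_1\cup\partial N_1)$ and choose $z\in S_xN_1\setminus Z_1$. Since $\Phi$ preserves the vertical field, near $z$ it covers a map $f$ defined on a disc $D\ni x$. Since it preserves the two horizontal fields, $f$ is an orientation preserving local isometry and $\Phi=\der f$ near $z$. Two frame preserving maps on a connected set coincide if they agree at one point. So $\Phi=\der f$ on all of $SD\setminus Z_1$, by Lemma~\ref{lma:escape}(b).

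The local maps therefore fit together to a local isometry $f:N_1\setminus R_1\to N_2\setminus R_2$, which is the identity on the boundary. The same construction for $\Phi^{-1}$ gives its inverse. Restrict $f$ to the first half and extend it to the metric completions. The resulting isometry $M_1\to M_2$ is smooth up to the boundary, because it is linear in normal coordinates centred at nearby interior points.
\end{proof}

\section{Proof of Lemma~\ref{lma:escape}}\label{sec:escape}

The estimates in this section will be used again in Section~\ref{sec:marking}.

\subsection{A Koebe principle}
The expansion $p_k$ may blow up at the ends of a cell. It is nevertheless under uniform control in the middle.

\begin{lemma}\label{lma:koebe}
On a $k$-cell,
\begin{equation}\label{eq:dist}
\abs{\partial_\theta\log p_k}\le Cp_k+\sum_{i=1}^k\abs{\partial_\theta\log c_i}.
\end{equation}
If $[a,b]$ lies in a $k$-cell and $a<\theta<b$, then $p_k(\theta)\le C\max\{p_k(a),p_k(b)\}$ and
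\begin{equation}\label{eq:koebe}
p_k(\theta)\le C\Big(\frac{b-a}{\min\{\theta-a,b-\theta\}}\Big)^2\min_{[a,b]}p_k.
\end{equation}
\end{lemma}

\begin{proof}
For $i<k$ let $Q_i$ be the matrix that propagates $(J,J')$ along flight $i$. Its entries are nonnegative. Put $(A,A')=Q_i(c_iu_i,1+\kappa_iu_i)$, so that $A\asymp A'\asymp1$. Then
\[
G_i:=\abs{\frac{\der\sin\varphi_{i+1}}{\der\varphi_i}}=\kappa_{i+1}A+c_{i+1}A',\qquad \frac1{u_{i+1}}=\kappa_{i+1}+c_{i+1}\frac{A'}A.
\]
The $\theta$-derivatives of $Q_i$, $c_i$, $\kappa_i$, $c_{i+1}$ and $\kappa_{i+1}$ are $O(p_{i+1})$. Both $A$ and $A'$ are affine in $u_i$ with nonnegative coefficients, so $\abs{\partial\log u_{i+1}/\partial\log u_i}\le1$. By induction and \eqref{eq:p}, $\abs{\partial_\theta\log u_i}\le C(p_1+\dots+p_i)\le Cp_i$ for $i\ge1$. Consequently $\abs{\partial_\theta\log G_i}\le Cp_{i+1}$. Since $p_{i+1}=p_iG_i/c_{i+1}$, this proves \eqref{eq:dist}.

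For a monotone function $f$ write $f[x,y]=\abs{f(y)-f(x)}/\abs{y-x}$. For $a<x<y<b$ consider
\[
\frac{f[x,y]\,f[a,b]}{f[a,x]\,f[y,b]}.
\]
This quantity is multiplicative under composition. It is at most $1$ for $f=\arcsin$, which has positive Schwarzian derivative \cite[Section~IV.1]{MS}. For any $f$ it is at most $\exp(2\operatorname{osc}\log\abs{f'})$. The map $f:\theta\mapsto\varphi_k$ is an alternating composition of the maps $\varphi_i\mapsto\sin\varphi_{i+1}$ and $\arcsin$, and $\sum_i\operatorname{osc}\log G_i\le C\int p_k\le C$. So the quantity is at most $C$ for this $f$. Letting points coalesce gives
\[
f[a,\theta]^2\le Cp_k(a)p_k(\theta),\qquad p_k(\theta)f[a,b]\le Cf[a,\theta]f[\theta,b].
\]
As $(b-\theta)f[\theta,b]\le(b-a)f[a,b]$, these combine to
\[
p_k(\theta)\le C\Big(\frac{b-a}{b-\theta}\Big)^2p_k(a).
\]
The same holds with $a$ and $b$ exchanged, and on every subinterval. The remaining claims follow.
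\end{proof}

\subsection{Near tangencies are rare}
A \emph{near miss} of a ray is a local minimum of $h$ along it, with \emph{height} $0<h<h_0$. It occurs at least time $h_0$ after the start of its flight. Under a variation its height has derivative $\pm J$, where the sign depends only on the side on which $R$ is passed. For $\theta$ in a $k$-cell, let $d_k(\theta)$ be the least of the following numbers: $h_0$, the heights of the near misses of flight $k$, and $c_{k+1}^2$ if that flight ends in a crossing. We set $d_k=0$ if the flight has a tangency. For a $k$-cell $W$ put $w(W)=\sup_W1/p_k$.

\begin{lemma}\label{lma:flight}
Let $W$ be a $k$-cell.
\begin{enumerate}
\item[(a)] $W$ contains at most $C$ cells of order $k+1$, and at most $C$ directions with $d_k=0$.
\item[(b)] $\abs{\{\theta\in W:d_k(\theta)<\delta\}}\le C\delta w(W)$ for all $\delta>0$.
\item[(c)] For each $\eps>0$ there is $\delta>0$, independent of the fan and of $W$, with this property. If $\theta,\theta'\in W$ lie in $(k+1)$-cells, $c_{k+1}\ge\eps$ at both, and $\int_{[\theta,\theta']}p_k\le\delta$, then they lie in the same $(k+1)$-cell.
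\end{enumerate}
\end{lemma}

\begin{proof}
Extend $M$ slightly across $R$, and let $h$ be the signed distance. Let $z$ belong to the compact closure of the set of initial vectors of flights. Let $t_1<\dots<t_l$ be the positive times at which the geodesic of $z$ is tangent to $R$ before it leaves $M$. For $z'$ near $z$, let $H_j(z')$ be the minimum of $h$ near time $t_j$ on the unreflected geodesic of $z'$. This function is smooth.

The flight of $z'$ ends near $t_j$ for the first $j$ with $H_j(z')<0$, and there $c^2\asymp\abs{H_j(z')}$. If there is no such $j$, it ends near the end of the geodesic of $z$, either on $E$ or with $c$ bounded below. The heights of its near misses are either values of the $H_j$ or bounded below.

Along a fan $\partial_\theta H_j=\pm J$, where $J$ is continued along the unreflected geodesic. If the neighbourhood of $z$ is small, $H_j$ is therefore monotone, with $\abs{\partial_\theta H_j}\asymp p_k$. Choose a finite cover by such neighbourhoods. The initial vector of flight $k$ moves with speed at most $Cp_k$, and $\int_Wp_k\le2\pi$. So $W$ splits into at most $C$ intervals, each mapped into one neighbourhood. This gives (a), and (b) for small $\delta$. For other $\delta$ use $\abs W\le2\pi w(W)$.

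In (c), the interval $[\theta,\theta']$ is mapped into one neighbourhood and each $H_j$ varies by at most $C\delta$ on it. If $\delta$ is much smaller than $\eps^2$, the first negative $H_j$, if any, has the same index at both ends. Monotonicity of the $H_j$ finishes the proof.
\end{proof}

\begin{lemma}\label{lma:growth}
In every fan, $\abs{\{d_k<\delta\}}\le C\delta$ for all $k\geq0$ and $\delta>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lma:flight}(b) it is enough to bound the sum $\Sigma_k$ of $w(W)$ over all $k$-cells. Fix $n$ with $\lambda^n\ge8$. A $k$-cell $W$ contains at most $C_n$ cells $W'$ of order $k+n$, and each has $w(W')\le w(W)/4$. Let $\eps=1/(4C_n)$. We claim that if $\abs W\le\delta_0w(W)$ with $\delta_0$ small enough, then at most one $W'$ has $w(W')>\eps w(W)$.

Suppose that $p_{k+n}<1/(\eps w(W))$ at two points $\theta,\theta'\in W$. Since $p_k\ge1/w(W)$, we see from \eqref{eq:p} that $c_{k+1},\dots,c_{k+n}\ge\eps/C$ at both. If they lie in the same $j$-cell, where $k\le j<k+n$, then $p_j\le C/(\eps w(W))$ between them by Lemma~\ref{lma:koebe}. Thus $\int_{[\theta,\theta']}p_j\le C\delta_0/\eps$, and Lemma~\ref{lma:flight}(c) puts them in the same $(j+1)$-cell. The claim follows by induction.

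For such $W$ we get $\sum w(W')\le w(W)/2$. For all other $W$ we have $\sum w(W')\le C_n\abs W/\delta_0$. Hence $\Sigma_{k+n}\le\Sigma_k/2+C$, and $\Sigma_k$ is bounded.
\end{proof}

\subsection{Long fronts}
Take a short unit speed geodesic $x(\xi)$ of remote interior points. Let $(\xi,\eta)$ denote the unit vector obtained by rotating $\dot x(\xi)$ through the angle $\eta-\pi/2$. A small open square $B$ around $(0,0)$ in these coordinates is called a \emph{section}. From now on constants may depend on $B$. A tangent vector to $B$ has Jacobi data $(J,J')=(\cos\eta\,\der\xi,\der\eta)$.

Let the ray of $z\in B$ have no tangency. Take a point on its past that is either the entry point or a remote point at least one time unit before $z$. The fan from this point traces a curve in $B$ through $z$. We continue this curve as long as the rays have no tangency before reaching it, and call it a \emph{past front}. If the fan is based at the entry point, the front is \emph{incoming}. \emph{Future} and \emph{outgoing} fronts are defined by time reversal.

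Since $J\asymp J'$ at $B$, past fronts are graphs over $\xi$ with slopes in $[1/C_0,C_0]$, for some $C_0$. Future fronts have slopes in $[-C_0,-1/C_0]$. Incoming fronts foliate $U_-\cap B$, and outgoing fronts foliate $U_+\cap B$.

\begin{lemma}\label{lma:fronts}
There is $\delta>0$ with the following property. Let $z_*=(\xi_*,\eta_*)\in B$. Let $r>0$ be small enough depending on $z_*$, and let $\xi_0$ be close enough to $\xi_*$ depending on $z_*$ and $r$. Then for all $s\in[-r,r]$ outside a set of measure $r/10$ we have $\abs s\ge r/40$, the ray of $z=(\xi_0,\eta_*+s)$ has no tangency, and the following hold.
\begin{itemize}
\item If $s>0$, every past front through $z$ extends over $-2C_0r\le\xi-\xi_0\le\delta r$, and every future front over $-\delta r\le\xi-\xi_0\le2C_0r$. If $s<0$, the two ranges are exchanged.
\item On each of these arcs, the value at $B$ of the Jacobi field of the fan varies by at most a factor $C$.
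\end{itemize}
\end{lemma}

\begin{proof}
We count flights away from $B$, in either time direction. By \eqref{eq:flight} and \eqref{eq:p}, along a front the heights of the near misses of flight $k$, and the cosine at its end, have $\xi$-derivatives at most $C\lambda^{-k}$. Here we mean the flights between $B$ and the base point of the fan.

By Lemma~\ref{lma:growth}, outside a set of $s$ of measure $Cr\lambda^{-L/2}$ we have $d_k\ge r\lambda^{-k/2}$ for all flights with $k\ge L$, in both directions. Over $\abs{\xi-\xi_0}\le2C_0r$ the relative change of the corresponding heights and cosines is then at most $C\lambda^{-k/2}$. Fix $L$ so that the exceptional set has measure at most $r/20$ and $\sum_{k\ge L}C\lambda^{-k/2}<1/2$. Discard also the set $\abs s<r/40$, and the countably many rays with a tangency.

For the flights $k<L$, first take $\xi_0=\xi_*$ and let $s\to0$ from one side. By Lemma~\ref{lma:flight}(a) these flights have no tangency for small $s\ne0$. Their initial vectors converge, since they trace curves of finite length. Use the functions $H_j$ associated with the limit vectors. They are monotone in $s$ and tend to zero. Hence there is $\eps_*>0$, depending on $z_*$ but not on $s$, such that for small $s\ne0$:
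\begin{enumerate}
\item[(i)] each cosine exceeds $\eps_*\abs s^{1/2}$;
\item[(ii)] each height either exceeds $\eps_*$, or exceeds $h_0\abs s/2$ and has positive derivative with respect to $\abs s$.
\end{enumerate}
For $r/40\le\abs s\le r$ these properties persist when $\xi_0$ is close to $\xi_*$.

Along a front these finitely many quantities change by $O(r)$. For small $r$ this is negligible for the cosines and for the heights of the first kind. Heights of the second kind lose at most half their value over $\abs{\xi-\xi_0}\le\delta r$, where $\delta$ does not depend on $z_*$.

In the long direction the heights of the second kind increase. To see this, let $s>0$. The Jacobi field of $\partial_\eta$ is positive in the future and negative in the past. The Jacobi field of a front parametrized by $\xi$ is positive between $B$ and the base point of its fan. So (ii) shows that these heights increase with $\xi$ on a future front, and with $-\xi$ on a past front. For $s<0$ the signs are reversed.

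A new near miss can only appear with height $h_0$. Thus no tangency develops, and the fronts extend as stated. The relative changes of all the cosines have a bounded sum, so the last claim follows from \eqref{eq:dist}.
\end{proof}

\subsection{The trapped set is null}\label{sec:null}
By Lemma~\ref{lma:flight}(a), only countably many rays in a fan have a tangency. Every ray passes through remote points, so rays with tangencies form a null set. The inward vectors with infinite rays form a null set too, since otherwise they would sweep out infinite volume. To prove Lemma~\ref{lma:escape}(a) it remains to show that the set $\Gamma$ of vectors whose rays are infinite in both directions, with no tangency, is null. Suppose that it is not.

Almost every vector in $\Gamma$ is a density point of $\Gamma$ in its own fibre. Apply Egorov's theorem, and then Poincar\'e recurrence for $\phi_{-1}$. We find that almost every $z\in\Gamma$ over a remote point is \emph{typical} in the following sense. There are times $t_n\to\infty$ such that $z_n=\phi_{-t_n}z$ lies over a remote point, and the proportion of $\Gamma$ in the arc of radius $\eps$ about $z_n$ in its fibre tends to $1$ as $\eps\to0$, uniformly in $n$.

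Suppose that $\Gamma$ were null or conull in almost every fibre over the remote points. Its indicator would there be a flow invariant function of the base point, hence constant on each half. It would vanish near $\partial N$, and so $\Gamma$ would be null. We can therefore choose a remote interior point $x$ such that both $\Gamma$ and $U$ have positive measure in $S_xN$, and almost every vector at $x$ is typical or lies in $U$.

By the intermediate value theorem there are nested closed arcs in $S_xN$, each half as long as the previous one, in which $\Gamma$ has proportion exactly $1/2$. Let $z_*$ be their common point and take a section centred at $z_*$. Let $r$ be the length of a very short arc of the sequence. Each of $\Gamma$ and $U$ has measure at least $r/2$ within distance $r$ of $z_*$ in the fibre. It follows that $\Gamma$ has measure at least $r/4$ on one side of $z_*$, and $U$ has measure at least $r/4$ on the other. So there are a typical $z$ and a vector $z'\in U$, on opposite sides, that satisfy Lemma~\ref{lma:fronts} with $\xi_0=\xi_*$.

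Consider the arcs of past fronts through $z$ given by that lemma for the fans at $\pi(z_n)$. Their parameter intervals contain $z_n$, and their lengths tend to zero by \eqref{eq:p}. The distortion is bounded, so the proportion of $\Gamma$ in these fronts tends to $1$. A subsequence converges to a graph contained in $\overline\Gamma$, which is disjoint from $U_+$. But the ranges and slopes in Lemma~\ref{lma:fronts} force this graph to meet the outgoing front through $z'$, which lies in $U_+$. This contradiction proves Lemma~\ref{lma:escape}(a).

\subsection{Rectangles}\label{sec:rect}
Let $z_*\in B$ be arbitrary. In Lemma~\ref{lma:fronts} we may now choose $\xi_0$ so that almost every vector $(\xi_0,\eta)$ is regular. Choose regular vectors satisfying the lemma, one with $s>0$ and one with $s<0$. Their incoming and outgoing fronts meet within $\abs{\xi-\xi_0}\le C_0r$ on both sides. They enclose a region of diameter $O(r)$, which contains $z_*$ if $\xi_0$ is close to $\xi_*$.

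Each side of this region comes from an interval $I$ in a fan at $\partial N$ and has the following property, with constants $\beta>0$ and $C_1$ depending only on $B$. The front extends over the concentric interval $I^*$ of length $(1+2\beta)\abs I$, and the value of $J$ at $B$ varies by at most a factor $C_1$ on $I^*$. We call arcs with this property \emph{good}. Subarcs of good arcs are good.

A \emph{rectangle} is an open region $\{\eta_-(\xi)<\eta<\eta_+(\xi)\}$ between two graphs with common ends. The upper graph is required to be a good incoming arc followed by a good outgoing arc, and the lower graph a good outgoing arc followed by a good incoming arc. Its boundary avoids $Z$. We have shown that every point of $B$ lies in arbitrarily small rectangles.

Thus the relatively closed set $Z\cap B$ is zero-dimensional, and it does not separate any connected open subset of $B$ \cite[Theorem~IV~4]{HW}. Every vector in $Z$ can be moved into a section by the flow without passing a tangency. So near each of its points, $Z$ is the product of such a set with a flow interval. This proves Lemma~\ref{lma:escape}(b).

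We shall also need that \emph{a nonempty intersection of two rectangles is a rectangle}. Two fronts of the same type are disjoint or coincide over their common range. Hence the minimum $\eta_+$ of the upper graphs is a good incoming arc followed by a good outgoing arc, where either might a priori be absent. The maximum $\eta_-$ of the lower graphs is described in the same way, with the opposite order. The difference $\eta_+-\eta_-$ first increases, then keeps its sign while both arcs have the same type, and then decreases. It is nonpositive at both ends of the common range. This proves the assertion.

\section{Proof of Lemma~\ref{lma:match}}\label{sec:match}

The inward vectors that are regular for both surfaces form an open dense set $\mathcal R$. On it the lens data agree by continuity. The exit point of a fan moves in the positive direction of $\partial N$, because $J>0$. So the sign of the $\theta$-derivative of the exit point in $E$ tells in which half the ray ends. Hence corresponding rays from $\mathcal R$ have the same exit vector in the double. The values of $J$ and $Y$ at the exit are determined by the exit vector and the derivatives of the exit point. They therefore agree, and $m_1^*=m_2^*$ on $\mathcal R$.

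Work now in either surface. By \eqref{eq:flight} and \eqref{eq:p}, on a regular ray
\[
0\le m^*(\zeta')-m(\zeta',t)=\int_t^\tau J^{-2}\le CJ(\zeta',t)^{-2}.
\]
Fix any inward $\zeta$, and let $\underline m$ and $\overline m$ be the lower and upper limits of $m^*(\zeta')$ as $\zeta'\to\zeta$ within $\mathcal R$. Letting first $\zeta'\to\zeta$ and then $t\uparrow T=T(\zeta)$, we get
\[
m^*(\zeta)\le\underline m\le\overline m\le m^*(\zeta)+CJ(\zeta,T)^{-2}.
\]
The last term is zero if $T=\infty$. If $\zeta$ is regular, then $m^*$ is continuous at $\zeta$. In both cases $\underline m=\overline m=m^*(\zeta)$.

Suppose instead that the ray has a tangency at time $T$. The associated function $H_1$ of Lemma~\ref{lma:flight} takes both signs arbitrarily near $\zeta$. Where it is negative, the rays cross $R$ near time $T$ with $c\to0$. By convexity of $J$, the integral of $J^{-2}$ after this crossing is at most $1/(JJ'_+)$, which tends to zero by \eqref{eq:jacobi}. Where it is positive, the flight continues for time at least $h_0$, with $J\le CJ(\zeta,T)$. Thus
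\[
\underline m=m^*(\zeta),\qquad\overline m-\underline m\asymp J(\zeta,T)^{-2}.
\]

The numbers $\underline m$ and $\overline m$ are the same for the two surfaces. So $m_1^*=m_2^*$, the same rays have tangencies, and the values of $J$ at the first tangency are comparable. A ray without tangencies cannot be regular in one surface and infinite in the other, since $\tau_1=\tau_2$ on $\mathcal R$. This proves (a) and (b).

The function $m_j(\zeta,\cdot)$ increases from $-\infty$ to $m^*(\zeta)$, and $m_j$ is jointly continuous. So \eqref{eq:Phi} defines a homeomorphism between the sets $U_-$ over the interiors. Time reversal defines one between the sets $U_+$. On a regular ray, $t$ and $t'$ are the zeros of the two Jacobi fields given by one variation of the initial vector. By (a) these fields also come from one variation of the exit vector, so the two definitions agree. The map extends continuously by the identity over $\partial N$, because $t'\to0$ as $t\to0$, and because rays nearly tangent to $\partial N$ are short. This proves (c).

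\section{Proof of Lemma~\ref{lma:marking}}\label{sec:marking}

Let $F=\pi\circ\Phi:P_1\setminus Z_1\to N_2$. We have to show that $F$ does not wind around $Z_1$.

\subsection{Small rectangles close up}

\begin{lemma}\label{lma:close}
Let $B$ be a section in $SN_1$. For every sufficiently small rectangle $D\subset B$, the loop $F(\partial D)$ is contractible in $N_2$.
\end{lemma}

\begin{proof}
Let $D$ have diameter $r$. Label the incoming sides by their entry points $a,a'$, and the outgoing sides by their exit points $b,b'$. The four corners are regular. Denote the corresponding rays in $N_2$ by $\gamma_{ab}$, $\gamma_{a'b}$, $\gamma_{a'b'}$ and $\gamma_{ab'}$. Along the side $a$, the ray segments from $a$ to $F(z)$ have no tangencies and so vary continuously. The same is true for the other sides. Hence $F(\partial D)$ is freely homotopic to
\begin{equation}\label{eq:loop}
\gamma_{ab}\,\gamma_{a'b}^{-1}\,\gamma_{a'b'}\,\gamma_{ab'}^{-1}.
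\end{equation}
In $N_1$ the time between $\partial N$ and $B$ varies by $O(r)$ along each side. Since corresponding rays have equal lengths,
\begin{equation}\label{eq:lengths}
\abs{\gamma_{ab}}-\abs{\gamma_{a'b}}+\abs{\gamma_{a'b'}}-\abs{\gamma_{ab'}}=O(r).
\end{equation}
In the rest of the proof, cells and the numbers $p_k$ refer to $N_2$.

\emph{Step 1: the rays of one side stay together in $N_2$.}
Let $I\subset I^*$ be the parameter intervals of the side $a$, with centre $\theta_0$. Let $\Lambda=\Lambda_a$ be the value of $J_1$ at $B$ for $\theta_0$. Then $\Lambda\ge1/C$ and $\Lambda\abs I\le Cr$. We claim that for small $\eps>0$ there is $i\ge0$ such that $I$ lies in an $i$-cell and, on $I$,
\begin{equation}\label{eq:stop}
p_i\ge\eps\Lambda/C,\qquad p_{i-1}\le C\eps\Lambda\quad\text{if }i\ge1.
\end{equation}
Here $C$ does not depend on $\eps$.

Put $e_k=p_k(\theta_0)/\Lambda$ and $I_0=I^*$. Suppose that an interval $I_k\ni\theta_0$ lies in a $k$-cell and that $e_k\le\eps$. If flight $k$ of some $\theta\in I_k$ has a tangency or exits, then Lemma~\ref{lma:match}(b) gives
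\[
p_k(\theta)\ge J_2(T_2)/C\ge J_1(T_1)/C\ge\Lambda/C,
\]
because in $N_1$ this ray reaches $B$ before time $T_1$. By \eqref{eq:koebe}, such a $\theta$ is within $C\sqrt{e_k}\abs I$ of an end of $I_k$. Removing two end intervals of this size leaves an interval $I_{k+1}$ that lies in a $(k+1)$-cell.

We stop at the first $i$ with $e_i>\eps$. By \eqref{eq:p} the total length removed is at most $C\sqrt\eps\abs I$, which is less than $\beta\abs I/2$ for small $\eps$. So every $I_k$ contains $I$ with a margin $\beta\abs I/2$ on both sides. Then \eqref{eq:koebe} gives $p_k\asymp p_k(\theta_0)$ on $I$ for $k\le i$, and \eqref{eq:stop} follows.

We call crossing number $i$ the \emph{cut} of the side $a$. For $i=0$ the cut is the entry. If $i\ge1$, then $\sin\varphi_i$ varies on $I$ by at most $C\int_Ip_{i-1}\le Cr$, whence $\int_Ip_i\le C\sqrt r$. For $i=0$ the last bound follows from $\abs I\le Cr$. Thus the position, the direction and the time of the cut vary by $O(\sqrt r)$ along the side. Cuts for the other three sides are defined in the same way, using reversed time for $b$ and $b'$.

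\emph{Step 2: the two cuts of a corner ray are in order and not far apart.}
Let $\gamma_{ab}$ have $n$ crossings. Give its entry the number $0$ and its exit the number $n+1$. Let $\bar p_k$ be the analogue of $p_k$ at crossing $k$ for the reversed fan from $b$, so that $\bar p_{n+1}=1$. The Wronskian $\Delta$ of the Jacobi fields of the two fans equals the value of $J$ at the exit. It is thus the same in $N_1$ and $N_2$. Evaluate it at $B$ in $N_1$, and in the middle of flight $k$ in $N_2$. This gives
\begin{equation}\label{eq:wronski}
\Lambda_a\Lambda_b\asymp\Delta\asymp p_k\bar p_{k+1},\qquad0\le k\le n.
\end{equation}
Let the cuts of $a$ and $b$ have numbers $i$ and $j$. If $i>j$, then \eqref{eq:stop} gives
\[
p_{i-1}\bar p_i\le p_{i-1}\bar p_{j+1}\le C\eps^2\Lambda_a\Lambda_b.
\]
We fix $\eps$ so small that this contradicts \eqref{eq:wronski}. So $i\le j$. If $i<j$, then
\[
p_{j-1}/p_i\le C\Delta/(p_i\bar p_j)\le C\eps^{-2}.
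\]
By \eqref{eq:p}, $j-i$ is bounded and $c_k$ is bounded below for $i<k<j$. The part $\mu_{ab}$ of $\gamma_{ab}$ between the cuts therefore has bounded length, and its interior crossings are uniformly transversal. It is a point if $i=j$. The same holds at the other corners.

\emph{Step 3: passing to the limit.}
Suppose the lemma fails for a sequence of rectangles with $r\to0$. Along each side, the ray segments between $\partial N$ and the cut vary continuously. So \eqref{eq:loop} is freely homotopic to the loop formed by $\mu_{ab}$, $\mu_{a'b}^{-1}$, $\mu_{a'b'}$ and $\mu_{ab'}^{-1}$, joined by arcs of length $O(\sqrt r)$. Also, \eqref{eq:lengths} holds for the four paths $\mu$ with error $O(\sqrt r)$.

Pass to a subsequence along which these four paths converge, and keep their names for the limits. By Step~2 their interior crossings converge to crossings. Each limit is therefore a point or a segment of a ray, possibly with tangencies. Such a segment is determined by its initial vector, the half that it enters, and its length.

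The paths $\mu_{ab}$ and $\mu_{ab'}$ start with the same vector and into the same half, so one is an initial segment of the other. The same holds for $a'$. Likewise, of the two paths ending at the cut of $b'$, one is a final segment of the other, and the same holds for $b$. After possibly exchanging $b$ and $b'$ we have
\[
\abs{\mu_{ab'}}-\abs{\mu_{ab}}=\abs{\mu_{a'b'}}-\abs{\mu_{a'b}}\ge0.
\]
Then $\mu_{ab'}=\mu_{ab}\,\omega$ and $\mu_{a'b'}=\mu_{a'b}\,\omega'$, where $\omega$ and $\omega'$ have equal lengths and end at the cut of $b'$. Hence $\omega=\omega'$, and the limit loop is contractible. So are all loops uniformly close to it, which is a contradiction.
\end{proof}

\begin{lemma}\label{lma:local}
If $B$ is a section, then $F$ maps every loop in $B\setminus Z_1$ to a contractible loop.
\end{lemma}

\begin{proof}
The homology class of a cycle in the planar domain $B\setminus Z_1$ is determined by its winding numbers about the points of $Z_1\cap B$. These form a locally constant integer function with compact support on $Z_1\cap B$. Each of its nonzero level sets is the intersection of $Z_1$ with a finite union of small rectangles. Intersections of rectangles are rectangles or empty. By inclusion and exclusion, the function is thus an integer combination of indicators of small rectangles. So the boundaries of small rectangles generate $H_1(B\setminus Z_1)$.

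By Lemma~\ref{lma:close}, the group $F_*\pi_1(B\setminus Z_1)$ has trivial abelianization. It is a subgroup of the free group $\pi_1(N_2)$, hence free, and therefore trivial.
\end{proof}

\subsection{The global marking}
Since $F(-z)=F(z)$, the map $F$ is defined on $\mathcal P\setminus\mathcal Z$. Here $\mathcal P=P_1/\pm$ is the space of tangent lines of $N_1$ that are not tangent to $R_1$, and $\mathcal Z=Z_1/\pm$.

By Section~\ref{sec:rect} and Lemma~\ref{lma:local}, each point of $\mathcal P$ has arbitrarily small neighbourhoods $O$ such that $O\setminus\mathcal Z$ is connected and dense in $O$, and $F$ is trivial on its fundamental group. The pullback by $F$ of the universal covering of $N_2$ therefore extends to a covering of $\mathcal P$. Also, a path with ends outside $\mathcal Z$ can be deformed off $\mathcal Z$. It follows that $F$ acts on homotopy classes in $\mathcal P$ of paths with ends outside $\mathcal Z$.

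Over the interior of each half, $\mathcal P$ is a circle bundle. Over $R_1$ its fibres are intervals. By van Kampen's theorem, $\pi_1(\mathcal P)\to\pi_1(N_1)$ is onto, and its kernel is normally generated by one fibre over each half. These fibres can be taken over points of $\partial N$, and $F$ is constant on every such fibre.

We thus obtain a map $F_*$ from homotopy classes of paths in $N_1$ with ends on $\partial N$ to such classes in $N_2$. It respects concatenation, fixes paths in $\partial N$, and takes regular rays to corresponding rays.

Paths in $\partial N$ and regular rays generate all the classes. Indeed, lift a representative to $P_1\setminus Z_1$ and divide it into pieces that lie alternately in $U_-$ and $U_+$. The division points are regular. Each piece can be slid along its rays into $\partial N$, backward for $U_-$ and forward for $U_+$. This leaves a product of boundary paths and regular rays. The same construction with the surfaces exchanged is therefore inverse to $F_*$.

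The surfaces are aspherical, so $F_*$ is induced by a homotopy equivalence $N_1\to N_2$ that is the identity on the boundary. By Nielsen's theorem \cite[Theorem~13.1]{He}, a homotopy equivalence of compact surfaces that restricts to a homeomorphism of their boundaries is homotopic, relative to the boundary, to a homeomorphism. This proves Lemma~\ref{lma:marking}.

\section{Proof of Lemma~\ref{lma:angle}}\label{sec:angle}

Let $\Omega$ be a disc in the universal cover of either double, bounded by segments of regular rays, with interior angles $\beta_i$. Cut it along the lift $\widetilde R$ of $R$ and apply the Gauss--Bonnet theorem to the pieces. This gives
\[
\sum_i(\pi-\beta_i)=2\pi-\int_\Omega K+2\int_{\Omega\cap\widetilde R}\kappa\ge2\pi.
\]
Hence lifted regular rays are embedded, two distinct ones meet at most once, and triangles have angle sum at most $\pi$.

Fix an interior point $x\in N_1\setminus R_1$ at which almost all directions $\theta$ are regular, and lift it to $\widetilde N_1$. Lift also the homeomorphism of Lemma~\ref{lma:marking}. For each regular direction we get a lift $\gamma_\theta\subset\widetilde N_2$ of the corresponding ray, and $\gamma_{\theta+\pi}$ is the reverse of $\gamma_\theta$. The homeomorphism preserves orientation and hence intersection numbers. So for $\theta<\theta'<\theta+\pi$ the rays $\gamma_\theta$ and $\gamma_{\theta'}$ cross exactly once, with oriented angle $\alpha(\theta,\theta')\in(0,\pi)$. Clearly $\alpha(\theta,\theta')+\alpha(\theta',\theta+\pi)=\pi$.

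If $\theta<\theta'<\theta''<\theta+\pi$, the three rays are either concurrent or bound a triangle with angles $\alpha(\theta,\theta')$, $\alpha(\theta',\theta'')$ and $\pi-\alpha(\theta,\theta'')$. In both cases
\[
\alpha(\theta,\theta')+\alpha(\theta',\theta'')\le\alpha(\theta,\theta'').
\]
So the consecutive angles of any partition of a half turn into regular directions have sum at most $\pi$. Averaging over partitions into $n$ equal parts gives
\[
\int_0^\pi\frac{\alpha(\theta,\theta+\pi/n)}{\pi/n}\,\der\theta\le\pi.
\]

Write the regular vector $(x,\theta)$ as $\phi_t\zeta$. Varying $\theta$ gives a Jacobi field $V_1$ in $N_1$ with $V_1(t)=0$ and $V_1'(t)=1$. The field $V_2$ of the family $\gamma_\theta$ comes from the same variation of $\zeta$. It therefore vanishes at $t'$, and the Wronskian of $V_j$ with $J_j$ is the same for $j=1,2$. This says that $J_1(t)=V_2'(t')J_2(t')$, that is, $V_2'(t')=\rho$.

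Suppose that $F(x,\theta)\notin R_2$; this excludes only finitely many points of each regular ray. Then the nearby rays $\gamma_{\theta'}$ cross $\gamma_\theta$ near this simple zero of $V_2$, and $\alpha(\theta,\theta')/(\theta'-\theta)\to\rho(x,\theta)$ as $\theta'\downarrow\theta$. By Fatou's lemma, for almost every $x$ the integral of $\rho$ over each half of $S_xN_1$ is at most $\pi$. Integration in $x$ proves the lemma.

\section{Applications}\label{sec:appl}

\subsection{Unlabelled arrival times}
The set $\mathcal T(M)$ models a record of all arrival times between pairs of boundary points, in which no echo has been identified.

\begin{proof}[Proof of Corollary~\ref{cor:times}]
Since $J\ne0$ at the exit, regular rays are locally parametrized by their ends $(x,y)\in E\times E$. Their lengths form countably many smooth local branches $\ell(x,y)$. By the first variation formula, $\der\ell$ determines the initial and final vectors. By Lemma~\ref{lma:escape}(a), the pairs $(x,y)$ joined by a ray with a tangency form a null set.

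Let $\ell_1$ be a branch for $M_1$. Almost every point of its domain is then a density point of $\{\ell_1=\ell_2\}$ for some branch $\ell_2$ for $M_2$. At such a point $\ell_1=\ell_2$ and $\der\ell_1=\der\ell_2$. So the lens data agree almost everywhere, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Isotropic media}
Let $\Omega\subset\R^2$ be a smooth bounded domain. Suppose that the surfaces $M_j=\overline\Omega\setminus\mathcal O_j$, with metrics $v_j^{-2}\der x^2$, are admissible with $E=\partial\Omega$. Here each $\mathcal O_j$ is a finite union of obstacles. If $v_1=v_2$ on $E$ and $\mathcal T(M_1)=\mathcal T(M_2)$, then $\mathcal O_1=\mathcal O_2$ and $v_1=v_2$. Indeed, the isometry of Corollary~\ref{cor:times} is holomorphic and equals the identity on $E$, so it is the identity.

\subsection{The scattering relation alone}
Suppose that no broken ray is trapped in either surface. This holds for a disc with one obstacle, which is the basic example of \cite{IS}. Then $\sigma_1=\sigma_2$ already implies the conclusion of Theorem~\ref{thm:main}. To see this, consider $\tau_1-\tau_2$ on a fan at $E$. It is continuous, since broken rays in $M$ vary continuously even across tangencies. By the first variation formula it is locally constant off the closed countable set of directions with a tangency. It is therefore constant, and it tends to zero in the directions tangent to $E$. So $\tau_1=\tau_2$.

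\end{document}
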